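\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Leak}{\mathit{Leak}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Identifiability of planar and surface compartment models]
{Identifiability of planar and surface compartment models from a bounded
number of compartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear compartment model is locally identifiable if input-output data
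determine its rates up to finitely many choices. We show that for
two-dimensional networks with exchange in both directions, the number of
compartments that must be accessed does not depend on the size of the network.
Every such model on a $3$-connected planar graph, with input and output at three
compartments of one face, is generically locally identifiable if and only if it
has at most three leaks. The number three is optimal. For triangulated disks we
give a necessary and sufficient condition, covering every set of boundary
compartments and every set of leaks. On any closed surface a bounded number of
compartments suffices for all polyhedral meshes, and for triangulations the
worst-case number is linear in the genus. These results follow from a new
sufficient condition, in terms of shortest paths, that applies to arbitrary
directed graphs.

\par\noindent\textit{Keywords:} Identifiability, Linear compartment models,
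Planar graphs, Schnyder woods
\end{abstract}

\maketitle

\section{Introduction}

A linear compartment model describes material that moves along the edges of a
directed graph at unknown constant rates. Material can be injected at the
\textit{inputs}, is measured at the \textit{outputs}, and leaves the system at
the \textit{leaks}. The structural identifiability problem asks whether
noise-free data determine the rates. In this paper \textit{identifiable} always
means generically locally identifiable: for almost all rates, only finitely many
other choices give the same data.

Meshkat, Sullivant, and Eisenberg \cite{MSE} asked how many leaks must be
removed, or how many inputs and outputs added, to make a model identifiable, and
they sought answers that can be read from the graph. They gave such answers for
\textit{identifiable cycle models}, in which a single compartment already
determines everything up to scaling. The graph of such a model has at most
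$2n-2$ edges on $n$ vertices. If all exchanges go in both directions, it must
therefore be a tree. This excludes the models obtained by dividing a tissue, a
membrane, or a body of water into cells that exchange material with their
neighbors. For such models one can usually reach only a few of the cells, which
leads to our main question.

\begin{ques}
How many compartments of a large network must carry an input or an output for the
model to be identifiable, and where should they be placed?
\end{ques}

We write a model as $(G,\In,\Out,\Leak)$. We call $G$ \textit{bidirectional} if
the reverse of every edge is an edge, and we then also view $G$ as a simple
undirected graph. The two directions of an edge have independent rates. For
planar networks the answer is three compartments, whatever the size.

\begin{thm}\label{thm:planar}
Let $G$ be a bidirectional $3$-connected planar graph, and let $T$ consist of
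three vertices of one face. Then $(G,T,T,\Leak)$ is identifiable if and only if
$|\Leak|\le 3$.
\end{thm}

This is best possible. A planar triangulation with at least $13$ vertices is
unidentifiable whenever $|\In|+|\Out|\le 5$, wherever the inputs, outputs, and
leaks are placed.

For triangular meshes we obtain a classification. A \textit{triangulated disk}
is a $2$-connected plane graph whose bounded faces are triangles. We say that
$\Leak$ is \textit{linked from} $T$ if there are $|\Leak|$ vertex-disjoint
directed paths, possibly of length zero, that start in $T$ and end at the leaks.

\begin{thm}\label{thm:disk}
Let $G$ be a bidirectional triangulated disk and let $T$ be a nonempty set of
boundary vertices. Then $(G,T,T,\Leak)$ is identifiable if and only if
\begin{enumerate}
\item $|T|\ge3$, or $T$ consists of two adjacent vertices;
\item every interior vertex is joined to $T$ by three paths that are disjoint
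except for their common start; and
\item $\Leak$ is linked from $T$.
\end{enumerate}
\end{thm}

The independence of size holds on every surface. A \textit{polyhedral map} is a
$3$-connected graph embedded in a closed surface so that each face is a disk
bounded by a cycle, and two faces meet in a vertex, in an edge, or not at all.
Simplicial triangulations are examples.

\begin{thm}\label{thm:surface}
For every closed surface $\Sigma$ there is a constant $c(\Sigma)$ with the
following property. Every bidirectional polyhedral map $G$ on $\Sigma$ has a set
$T$ with $3\le|T|\le c(\Sigma)$ such that $(G,T,T,\Leak)$ is identifiable if and
only if $\Leak$ is linked from $T$. In particular, it is identifiable whenever
$|\Leak|\le3$ or $\Leak\subseteq T$.

If $\Sigma$ has Euler genus $g\ge1$ and $G$ is a triangulation, one can take
$|T|\le84g$. Some triangulations of $\Sigma$ are unidentifiable unless
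$|\In\cup\Out|\ge g/2$.
\end{thm}

All three theorems rest on a criterion for arbitrary directed graphs, inputs,
and outputs (Theorem \ref{thm:criterion}). In its simplest form it says the
following. Suppose the edges can be given lengths so that shortest paths are
unique, and every edge lies on a shortest path to an output or from an input.
Then the model is identifiable up to rescaling the compartments that have
neither an input nor an output. For planar graphs we obtain such lengths from
Schnyder woods \cite{Schnyder,Felsner,Miller}.

The closest earlier results concern graphs with few cycles. Identifiability has
been classified for bidirectional trees with one input and one output
\cite{BGMSS} and for directed cycles \cite{Ahmed}. Inductively strongly
connected graphs with $2n-2$ edges give identifiable cycle models \cite{MS}, and
so do graphs with a nontrivial ear decomposition \cite{BD}. Both facts are
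special cases of our criterion. Bortner and Meshkat \cite{BM} extended the
framework of \cite{MSE} to other placements of inputs and outputs, and we use
their notion of expected dimension. The survey \cite{Survey} poses as open
problems the classification beyond trees and cycles and the determination of
minimal sets of inputs and outputs. Garc\'ia Puente et al.\ \cite{GGMS} recently
gave algorithms that add inputs and outputs to a given model until it is
identifiable.

Planar networks have also been studied in other inverse problems, for resistor
networks \cite{CIM}, spin networks \cite{Burgarth}, and graph Laplacians
\cite{BILL}. Those results give unique recovery of symmetric couplings, but on a
square grid they use a number of vertices that grows with the side length.
Disjoint paths govern identifiability of dynamical networks in which every node
is excited \cite{HGB}. For undirected graphs with unit lengths, our shortest
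path condition is that of a distance-edge-monitoring set \cite{Foucaud}. The
last step in its proof parallels the spanning tree argument for rigidity in the
maximum norm \cite{KP}.

One caveat is that our conclusions are local and structural. The proofs exhibit
one special point where a Jacobian has full rank. This gives identifiability for
almost all rates, but it does not show that the solution is unique or that it
can be estimated well from noisy data.

The paper is organized as follows. Section \ref{sec:model} sets up the models,
deals with the leaks, and gives necessary conditions. Section
\ref{sec:criterion} proves the shortest path criterion. Section \ref{sec:planar}
proves Theorems \ref{thm:planar} and \ref{thm:disk}, and Section
\ref{sec:surface} proves Theorem \ref{thm:surface}. Section \ref{sec:examples}
contains examples, including grids of every dimension.

\section{Linear compartment models and their transfer matrices}\label{sec:model}

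Let $G=(V,E)$ be a directed graph without loops on $V=\{1,\dots,n\}$. Let
$\calp_G$ be the space of $n\times n$ matrices $A=(a_{ij})$ such that $a_{ij}=0$
whenever $i\ne j$ and $j\to i$ is not an edge. We also write $a_e$ for the entry
of an edge $e$. The \textit{linear compartment model} $(G,\In,\Out,\Leak)$ is
\[
\dot x=Ax+u,\qquad u_i\equiv0\ \text{ for } i\notin\In,\qquad
y_o=x_o\ \text{ for } o\in\Out,
\]
where $A\in\calp_G$ and column $j$ of $A$ sums to zero for each $j\notin\Leak$.
Its parameters are the rates $a_e$ and the leak rates $a_{0j}=-\sum_i a_{ij}$
for $j\in\Leak$. We call $T=\In\cup\Out$ the set of \textit{terminals}.

Put $R=(sI-A)^{-1}$. The \textit{transfer matrix} and its differential with
respect to $A$ are the submatrices
\[
H(s)=R_{\Out,\In},\qquad dH(\delta)=(R\,\delta\,R)_{\Out,\In}.
\]
The input-output equations of \cite{MSE} are the rows of $H$, each written over
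its least common denominator. Their coefficients generate the same field as the
coefficients of the expansion of $H$ at $s=\infty$. Hence the model is
identifiable if and only if $dH$ is injective on the parameter space at a
generic point. (See \cite{OPT} for the agreement of this definition with
identifiability from trajectories when $G$ is strongly connected.) The expansion
of $H$ has polynomial coefficients, so the rank of $dH$ at any complex point is
at most its generic rank.

If $D$ is a diagonal matrix with diagonal $d$, then $R(DA-AD)R=DR-RD$, so
\begin{equation}\label{eq:scaling}
dH(DA-AD)_{oi}=(d_o-d_i)H_{oi}.
\end{equation}
When $d$ vanishes on $T$ we call $DA-AD$ a \textit{scaling direction}. It lies
in $\ker dH$.

\begin{defn}
The triple $(G,\In,\Out)$ is \textit{accessible} if every vertex can be reached
from an input and can reach an output. It has \textit{expected dimension} if it
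is accessible and the kernel of $dH$ on $\calp_G$ generically has dimension
$|V\setminus T|$. When $G$ is bidirectional and $\In=\Out=T$, we write $(G,T)$
for the triple.
\end{defn}

For an accessible triple the scaling directions generically form a space of
dimension $|V\setminus T|$. So expected dimension means that they are the whole
kernel, or equivalently that $dH$ has rank $|E|+|T|$. For strongly connected $G$
with $\In=\Out=\{1\}$, this is the definition of an identifiable cycle model.

\begin{lemma}\label{lem:terminals}
\textup{(a)} Whether $(G,T)$ has expected dimension is unaffected by adding or
deleting edges between terminals, or by adding or deleting isolated terminals.

\textup{(b)} If $G$ is strongly connected, then enlarging $\In$ and $\Out$
preserves expected dimension.
\end{lemma}

\begin{proof}
(a) Let $U=V\setminus T$. Then $H(s)^{-1}=sI-A_{TT}-\Phi(s)$, where
$\Phi(s)=A_{TU}(sI-A_{UU})^{-1}A_{UT}$ vanishes at infinity. Thus $H$ and the
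pair $(A_{TT},\Phi)$ determine each other. Expected dimension therefore says
that the rank of $d\Phi$ is the number of directed edges with an end in $U$. The
operations change neither this condition nor accessibility.

(b) An element of the new kernel is an old scaling direction. Since every entry
of $R$ is generically nonzero, \eqref{eq:scaling} forces $d$ to vanish at the
new terminals.
\end{proof}

The next statement separates the role of the leaks from that of the graph.
Together with Lemma \ref{lem:terminals}(b), it contains the two theorems of
\cite{MSE} on removing leaks.

\begin{prop}\label{prop:leaks}
Let $G$ be strongly connected, with $\In$ and $\Out$ nonempty. If
$(G,\In,\Out,\Leak)$ is identifiable, then $\Leak$ is linked from $T$. The
converse holds when $(G,\In,\Out)$ has expected dimension.
\end{prop}

\begin{proof}
A scaling direction lies in the parameter space exactly when
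\begin{equation}\label{eq:harmonic}
\sum_i a_{ij}(d_i-d_j)=0\qquad\text{for all } j\notin\Leak.
\end{equation}
Suppose $\Leak$ is not linked from $T$. By Menger's theorem, some set $Z$ with
$|Z|<|\Leak|$ meets every path from $T$ to $\Leak$. Let $U$ be the set of
vertices reachable from $T\setminus Z$ in $G-Z$. It contains no leak. Require
$d=0$ on $U\cup Z$, a set that contains $T$. Then \eqref{eq:harmonic} holds for
$j\in U$. There remain $n-|U|-|Z|$ unknowns and only $n-|U|-|\Leak|$ equations.
So there is a nonzero solution, and the model is unidentifiable.

Now suppose $\Leak$ is linked from $T$. Put rate $1$ on the linking paths and on
a forest that leads each remaining nonterminal vertex to $T$ or to one of the
paths. Put rate $0$ on the other edges. Then \eqref{eq:harmonic} makes $d$
constant along the chosen edges, so $d|_T=0$ implies $d=0$. The same therefore
holds for generic rates.

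It remains to see that $dH$ has rank $|E|+|T|$ on $\calp_G$ at a generic point
of the parameter space. Choose $A\in\calp_G$ with this rank and with all
$a_e>0$. By the Perron--Frobenius theorem, $A$ has a positive left eigenvector.
Let $\mu$ be its eigenvalue, and let $D$ have this vector as its diagonal. Then
$D(A-\mu I)D^{-1}$ has zero column sums, so it lies in the parameter space. The
transformation only shifts $s$ and rescales the entries of $H$, so it preserves
the rank.
\end{proof}

We finish with two necessary conditions. For a set $S$ of vertices of a
bidirectional graph, let $N(S)$ be the set of its \textit{neighbors}, the
vertices outside $S$ adjacent to a vertex of $S$. Let $e(S)$ be the number of
undirected edges with at least one end in $S$.

\begin{lemma}\label{lem:count}
A model is unidentifiable, for every set of leaks, in each of these cases.
\begin{enumerate}
\item[(a)] $|E|>n(|\In|+|\Out|)$.
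\item[(b)] $G$ is connected and bidirectional, $T\ne\emptyset$, and some
nonempty $S\subseteq V\setminus T$ satisfies $2e(S)\ge(2|S|+1)|N(S)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a generic $k\times k$ matrix $M$, a $p\times m$ matrix $C(sI-M)^{-1}B$ has
$k$ simple poles with residues of rank at most one. So the family of all such
matrices has dimension at most $k(m+p)$. This proves (a).

For (b), put $Z=N(S)$, and vary only the $2e(S)$ rates at $S$ and the leak rates
in $S$. By the Schur complement formula, $H$ depends on them only through
$\Phi(s)=A_{ZS}(sI-A_{SS})^{-1}A_{SZ}$ and the vector $b=\one^{\top}A_{SZ}$,
which enters the diagonal of $A_{ZZ}$. These pairs form a family of dimension at
most $(2|S|+1)|Z|$. If $S$ contains a leak, we are varying more parameters than
that. Otherwise $\one^{\top}A_{ZS}=-\one^{\top}A_{SS}$, and $A_{SS}$ is
invertible for positive rates because every vertex of $S$ reaches $Z$. Hence
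$b=\one^{\top}\Phi(0)$, and the dimension is at most $2|S||Z|<2e(S)$.
\end{proof}

\section{Obtaining identifiability from shortest paths}\label{sec:criterion}

The idea of this section is to make the exchange rates small. Each compartment
$k$ then has its own pole of $H$, and the residue at that pole is dominated by a
shortest route from an input, through $k$, to an output. Thus the residues
measure distances in the graph. We state the result in a form that allows a
graph to be built in stages.

Fix a partition $V=W\sqcup S$, where $W$ may be empty. An edge between $W$ and
$S$ is a \textit{crossing}. Given lengths $w_e>0$, we compare walks first by
their number of crossings and then by their total length. ``Shortest'' refers to
this order. When $W$ is empty it has its usual meaning.

\begin{defn}
An edge $j\to k$ is \textit{forced} if it is the first edge of every shortest
path from $j$ to some output that $j$ reaches, or the last edge of every
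shortest path to $k$ from some input that reaches $k$.
\end{defn}

\begin{thm}\label{thm:criterion}
Let $(G,\In,\Out)$ be accessible. Suppose that $W$ is empty or that
$(G[W],\In\cap W,\Out\cap W)$ has expected dimension. If there are lengths for
which every edge with an end in $S$ is forced, then $(G,\In,\Out)$ has expected
dimension.
\end{thm}

We assume the first two hypotheses throughout this section. Call lengths
\textit{separating} if they are integers and distinct sets of edges have
distinct total lengths. Being forced is an open condition on $w$ and is
invariant under scaling, so we may assume that the lengths in the theorem are
separating. Then whenever $u$ reaches $v$ there is a unique shortest walk
$P(u,v)$. It is a path, and its subpaths are shortest.

Write $\lambda_k=a_{kk}$, and let $\calu$ be the complex polydisk in $\calp_G$
given by $|\lambda_k-k|<1/4$ and $|a_e|<1/(8n)$. By Gershgorin's theorem, each
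$A\in\calu$ has exactly one eigenvalue $\mu_k$ in the disk $|s-k|<1/2$. This
eigenvalue and its spectral projector $\Pi_k$ are holomorphic on $\calu$, and
$R=\sum_k\Pi_k/(s-\mu_k)$.

A \textit{route} is a triple $\tau=(i,k,o)$ such that $i\in\In$ reaches $k$ and
$k$ reaches $o\in\Out$. For a walk $P=(u_0,\dots,u_r)$, let $a^P$ be the product
of its edge entries. Expand $R$ as a geometric series in the off-diagonal part
of $A$, which converges absolutely on $|s-k|=1/2$, and integrate over this
circle. We get
\begin{equation}\label{eq:walks}
(\Pi_k)_{oi}=\sum_P a^P\,\operatorname*{Res}_{s=\lambda_k}\,
\prod_{j=0}^r\frac1{s-\lambda_{u_j}},
\end{equation}
where the sum is over walks from $i$ to $o$ that visit $k$. For a route $\tau$,
call this function $r_\tau$. Let $\kappa_\tau$ be the least number of crossings
in these walks, and let $\rho_\tau$ be the part of the sum coming from walks
with exactly $\kappa_\tau$ crossings.

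\begin{lemma}\label{lem:leading}
Let $w$ be separating, and give $a_e$ weight $w_e$. For a route $\tau=(i,k,o)$,
\[
\rho_\tau=\gamma_\tau(\lambda)\,a^{P(i,k)}a^{P(k,o)}
+\text{terms of larger weight},
\]
where $\gamma_\tau$ vanishes nowhere on $\calu$. In particular, $r_\tau$ is not
identically zero.
\end{lemma}

\begin{proof}
Split a walk at its first visit to $k$. This shows that the unique shortest walk
in \eqref{eq:walks} is $P(i,k)$ followed by $P(k,o)$. It visits $k$ only once,
so its residue is a product of factors $1/(\lambda_k-\lambda_u)$ with $u\ne k$.
Separating lengths always exist, for instance distinct powers of two.
\end{proof}

Let $\sigma=((\mu_k)_k,(r_\tau)_\tau)$. The entries of $H$ are sums of terms
$r_\tau/(s-\mu_k)$, whose differentials are
\[
\frac{dr_\tau}{s-\mu_k}+\frac{r_\tau\,d\mu_k}{(s-\mu_k)^2}.
\]
Every $k$ is the middle vertex of a route. Hence $\ker dH=\ker d\sigma$ at a
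generic point of $\calu$.

Let $A_\varepsilon$ be $A$ with the entries of all crossings multiplied by
$\varepsilon$. By \eqref{eq:walks},
\[
\sigma_\varepsilon(A)=\bigl((\mu_k(A_\varepsilon))_k,\
(\varepsilon^{-\kappa_\tau}r_\tau(A_\varepsilon))_\tau\bigr)
\]
is holomorphic for $|\varepsilon|<1$ and $A\in\calu$. Its value at
$\varepsilon=0$ is $\sigma_0=((\nu_k)_k,(\rho_\tau)_\tau)$, where
$\nu_k(A)=\mu_k(A_0)$. Call the entries of $A_{WW}$ \textit{old} and the other
coordinates of $\calp_G$ \textit{new}.

\begin{lemma}\label{lem:blocks}
Suppose that at some point of $\calu$ the Jacobian of $\sigma_0$ with respect to
the new entries has a kernel of dimension at most $|S\setminus T|$. Then
$(G,\In,\Out)$ has expected dimension.
\end{lemma}

\begin{proof}
The hypothesis holds at a generic point of $\calu$, since $\sigma_0$ is
holomorphic. The components of $\sigma_0$ include those of the map $\sigma$ for
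$G[W]$. These depend only on the old entries, and generically their differential
has a kernel of dimension $|W\setminus T|$. So the Jacobian of $\sigma_0$ is
block triangular, and generically $\dim\ker d\sigma_0\le|V\setminus T|$. At such
a point the same bound holds for $\sigma_\varepsilon$ with small
$\varepsilon\ne0$. That map differs from $\sigma$ by rescaling its arguments and
values. Hence the bound holds generically for $\sigma$, and so for $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take the Jacobian of the functions $\nu_k$ for $k\in S$ and $\log\rho_\tau$ for
all routes, with respect to $\lambda_u$ for $u\in S$ and $\log a_e$ for the new
edges. Evaluate it at $\lambda_k=k$ and $a_e=\eta^{w_e}$, for all vertices and
edges, and let $\eta\to0$. We show that it has a limit whose kernel has
dimension at most $|S\setminus T|$. Lemma \ref{lem:blocks} then applies for
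small $\eta$.

We have $\nu_k=\lambda_k$ when all $a_e$ vanish, so $d\nu_k$ tends to
$d\lambda_k$. By Lemma \ref{lem:leading}, $d\log\rho_\tau$ tends to
$d\log\bigl(\gamma_\tau\,a^{P(i,k)}a^{P(k,o)}\bigr)$. A vector in the kernel of
the limit therefore has zero $\lambda$-coordinates. Let $x_e$ be its other
coordinates, put $x_e=0$ for old edges, and write $x(P)=\sum_{e\in P}x_e$. Then
\[
x(P(i,k))+x(P(k,o))=0\qquad\text{for every route }(i,k,o).
\]
By accessibility, for each vertex $k$ there is a number $\varphi(k)$ such that
\[
x(P(i,k))=\varphi(k)=-x(P(k,o))
\]
for every input $i$ that reaches $k$ and every output $o$ that $k$ reaches.
Paths of length zero show that $\varphi=0$ on $T$. If $k\in W$, then some input
$i$ reaches $k$ inside $G[W]$. So $P(i,k)$ has no crossings, and $\varphi(k)=0$.

Let $e=(j\to k)$ be a new edge. It is forced, so either $P(j,o)$ is $e$ followed
by $P(k,o)$, or $P(i,k)$ is $P(i,j)$ followed by $e$. In both cases
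$x_e=\varphi(k)-\varphi(j)$. Thus $x$ is determined by the values of $\varphi$
on $S\setminus T$.
\end{proof}

When a single compartment is added, disjoint paths can replace the lengths.

\begin{prop}\label{prop:vertex}
Let $v\notin T$ have at least one incoming and one outgoing edge, and let
$(G-v,\In,\Out)$ have expected dimension. Suppose $G-v$ has vertex-disjoint
paths from all the out-neighbors of $v$ to $\Out$, and also has vertex-disjoint
paths from $\In$ to all the in-neighbors of $v$. Then $(G,\In,\Out)$ has
expected dimension.
\end{prop}

\begin{proof}
Take $S=\{v\}$. Then $\nu_v=\lambda_v$ and $\rho_{(i,v,o)}=\alpha_o\beta_i$,
where
\[
\alpha=\bigl((\lambda_vI-A_{WW})^{-1}A_{Wv}\bigr)_{\Out},\qquad
\beta=\bigl(A_{vW}(\lambda_vI-A_{WW})^{-1}\bigr)_{\In}.
\]
The linear map from the rates leaving $v$ to $\alpha$ is generically injective.
Indeed, if only the edges of the given paths to $\Out$ have nonzero entries in
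$A_{WW}$, its rows at the ends of these paths form an invertible diagonal
matrix. The same holds for $\beta$. Finally, a nonzero product $\alpha\beta$
determines its factors, also to first order, up to one scalar. So the kernel in
Lemma \ref{lem:blocks} generically has dimension one.
\end{proof}

For a pair $(G,T)$ we will always give the two directions of an edge the same
length. Suppose a path ends at a terminal and is the unique shortest path
between its ends. Then both directions of each of its edges are forced.

\section{Identifiability of planar models}\label{sec:planar}

Let $J$ be a simple plane graph whose outer face is bounded by a cycle through
three vertices $t_1,t_2,t_3$. We call $J$ \textit{internally $3$-connected} if
every nonempty vertex set avoiding $t_1,t_2,t_3$ has at least three neighbors.
Equivalently, adding a vertex adjacent to $t_1,t_2,t_3$ gives a $3$-connected
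graph. Let $Q$ be the part of the outer cycle that runs from $t_2$ to $t_3$ and
avoids $t_1$.

We use the existence of Schnyder woods and the basic properties of their region
vectors. These are due to Schnyder \cite{Schnyder} for triangulations, and to
Felsner \cite{Felsner} and Miller \cite{Miller} in general; see also
\cite{BFM,FZ}.

\begin{thm}\label{thm:schnyder}
Let $J$ be internally $3$-connected. There are spanning trees
$\calt_1,\calt_2,\calt_3$, with $\calt_i$ directed toward $t_i$, and vectors
$p(v)\in\rr_{\ge0}^3$, all with the same coordinate sum, such that:
\begin{enumerate}
\item Every edge of $J$ lies in at least one of the trees.
\item Let $\{i,j,l\}=\{1,2,3\}$ and let $u\to v$ be in $\calt_i$. Then
$p_i(u)<p_i(v)$ and $p_j(u)\ge p_j(v)$. If $p_j(u)=p_j(v)$, then $v\to u$ is in
$\calt_l$.
\item The path $Q$ lies in both $\calt_2$ and $\calt_3$, and $p_1=0$ on $Q$.
\end{enumerate}
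\end{thm}

\begin{lemma}\label{lem:lengths}
Every subdivision of an internally $3$-connected graph has edge lengths and a
family of paths covering all its edges, with the following properties. Each path
ends at some $t_i$, is the unique path of least total length between its ends,
and has at most one edge with exactly one end on $Q$.
\end{lemma}

\begin{proof}
We can divide the length of an edge among its pieces, so it suffices to treat
$J$ itself. Put $w_{uv}=\max_i|p_i(u)-p_i(v)|$. We claim that
\[
p_j(v)-p_j(u)=w_{uv}\quad\text{if and only if}\quad u\to v\text{ is in }\calt_j.
\]
Along an edge of $\calt_j$, coordinate $j$ increases, the other two do not, and
the sum is constant. This gives the ``if'' part. Conversely, assume the
equality. By (1), either $u\to v$ or $v\to u$ is in some $\calt_i$. In the first
case $i=j$, since only coordinate $i$ increases. In the second case coordinate
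$i$ decreases by $w_{uv}$ from $u$ to $v$. So the third coordinate is constant,
and $u\to v$ is in $\calt_j$ by (2).

Every path from $u$ to $t_j$ has length at least $p_j(t_j)-p_j(u)$, and by the
claim equality holds only for the path in $\calt_j$. These paths cover all edges
by (1). By (2) and (3), a path in $\calt_1$ can meet $Q$ only at its start. By
(3), a path in $\calt_2$ or $\calt_3$ stays on $Q$ once it meets $Q$.
\end{proof}

We deduce both planar theorems from one statement, which also covers trees and
series-parallel networks.

\begin{thm}\label{thm:general}
Let $G$ be a connected bidirectional plane graph, and let $T$ be a nonempty set
of vertices on its outer face. Suppose that every connected set
$S\subseteq V\setminus T$ satisfies the following conditions.
\begin{enumerate}
\item If $|N(S)|=1$, then $G[S\cup N(S)]$ is a tree.
\item If $|N(S)|=2$, then $G[S\cup N(S)]$, with the two neighbors made adjacent,
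has no $K_4$ minor.
\end{enumerate}
Then $(G,T)$ has expected dimension.
\end{thm}

\begin{proof}
First suppose that the outer face is a triangle with vertex set $T$. We show by
induction on $|V|$ that every subdivision of $G$ has expected dimension with
terminals $T$. If $G$ is internally $3$-connected, this follows from Lemma
\ref{lem:lengths} and Theorem \ref{thm:criterion} with $W=\emptyset$.

Otherwise some connected $S\subseteq V\setminus T$ has one or two neighbors.
Then $S$ contains a vertex $v$ of degree at most two. This is because a tree
with an edge has two leaves, and a graph with at least four vertices and no
$K_4$ minor has two nonadjacent vertices of degree at most two.

Form $G'$ by deleting $v$ and, if $v$ has two neighbors, making them adjacent.
Then $G'$ satisfies the hypotheses. To see this, take a connected set of
nonterminals of $G'$, and add $v$ to it if it contains a neighbor of $v$. The
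result is connected in $G$ and has the same neighbors, and the graph in (1) or
(2) for $G'$ is a minor of the corresponding graph for $G$. There are now three
cases.

If $v$ has two nonadjacent neighbors, then $G$ is a subdivision of $G'$. If $v$
is a leaf, then a subdivision of $G$ arises from one of $G'$ by repeatedly
attaching a leaf, and Proposition \ref{prop:vertex} applies.

If $v$ has adjacent neighbors $x$ and $y$, then $G'$ has two disjoint paths from
$\{x,y\}$ to $T$. Otherwise a single vertex $c$ would meet all such paths, and
the component of $G-c$ containing $v$ would violate (1) because of the triangle
$vxy$. A subdivision of $G$ arises from one of $G'$ by adding a path from $x$ to
$y$ with at least one inner vertex. Add its inner vertices in order. All but the
last are leaves when they are added, and the two neighbors of the last have
disjoint paths to $T$. So Proposition \ref{prop:vertex} applies at each step.
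This completes the induction.

For general $T$, add isolated terminals until $|T|\ge3$, and delete all edges
between terminals. In the outer face, draw a cycle through $T$ and a new vertex
$\omega$ adjacent to all of $T$. Let $T_0$ be a triangular face at $\omega$. The
wheel on $T\cup\{\omega\}$ is $3$-connected, so a set that avoids $T_0$ and has
at most two neighbors avoids the wheel. Hence the new graph satisfies the
hypotheses with terminals $T_0$, and it has expected dimension. By Lemma
\ref{lem:terminals}(b) we can enlarge $T_0$ to $T\cup\{\omega\}$. By Lemma
\ref{lem:terminals}(a) we can then undo the changes to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Since $G$ is $3$-connected, every nonempty set of nonterminals has at least
three neighbors. So $(G,T)$ has expected dimension by Theorem \ref{thm:general}.
By Menger's theorem, $\Leak$ is linked from $T$ exactly when $|\Leak|\le3$. Now
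apply Proposition \ref{prop:leaks}.
\end{proof}

\begin{rmk}
A planar triangulation has $6n-12$ directed edges. For $n\ge13$, Lemma
\ref{lem:count}(a) shows that it needs $|\In|+|\Out|\ge6$, as claimed in the
introduction. With three leaks it has $6n-9$ parameters. For any graph on $n$
vertices with three terminals, the pairs $(A_{TT},\Phi)$ of Lemma
\ref{lem:terminals} form a family of dimension at most $9+6(n-3)=6n-9$. So every
triangulation attains the largest number of parameters that three compartments
can identify.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Condition (3) is necessary by Proposition \ref{prop:leaks}. A triangulated disk
with $n$ vertices, of which $h$ are interior, has $2n-3+h$ undirected edges. If
(1) fails, this count shows that Lemma \ref{lem:count}(b) applies to
$S=V\setminus T$.

Assume (1), and let $S\subseteq V\setminus T$ be connected with at most two
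neighbors. If $N(S)$ separates $G$, then it is the pair of ends of a chord of
the boundary cycle, and $S$ is one side of the chord. If it does not, then
$S\cup N(S)=V$, so $N(S)=T$ is a boundary edge. In both cases $G[S\cup N(S)]$ is
a triangulated disk with $N(S)$ as a boundary edge. Therefore
\[
e(S)=2|S|+h(S),
\]
where $h(S)$ is the number of interior vertices of $G$ in $S$.

By Menger's theorem, (2) fails exactly when some such $S$ has $h(S)\ge1$. In
that case the model is unidentifiable by Lemma \ref{lem:count}(b). If (2) holds,
then every such disk is outerplanar and so has no $K_4$ minor. Then $(G,T)$ has
expected dimension by Theorem \ref{thm:general}, and (3) gives identifiability
by Proposition \ref{prop:leaks}.
\end{proof}

\section{Identifiability of models on surfaces}\label{sec:surface}

To prove Theorem \ref{thm:surface}, we cut the surface into a bounded number of
disks and add them one at a time with Theorem \ref{thm:criterion}. Each step may
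use its own lengths, so the Schnyder woods of adjacent disks need not be
compatible. The main work is to choose the disks so that each has a Schnyder
wood. The sphere is covered by Theorem \ref{thm:planar}, so let $g\ge1$.

Let $G^*$ be the dual map, which is also polyhedral. The closed face of $G^*$
containing a vertex $v$ of $G$ is the \textit{cell} of $v$. A \textit{frame} is
a subgraph of $G^*$ that is a subdivision of a polyhedral map $K$ on $\Sigma$.
The subdivided edges of $K$ are its \textit{arcs}.

\begin{lemma}\label{lem:frame}
There is a frame whose number of arcs is bounded in terms of $\Sigma$. If $G$ is
a triangulation, there is a frame for which $K$ has at most $28g$ vertices.
\end{lemma}

\begin{proof}
The face-width of an embedded graph is the least number of points in which a
noncontractible closed curve meets it. It does not increase when edges are
deleted or contracted. We use three standard facts (\cite{RV},
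\cite[Chapter 5]{MT}). Polyhedral maps have face-width at least three. Up to
homeomorphism, $\Sigma$ has only finitely many embedded graphs that are
minor-minimal with face-width at least three. Every embedded graph of face-width
at least three contains a subdivision of a polyhedral map.

By the first two facts, $G^*$ has a subgraph of face-width at least three whose
cycle rank $\beta$ is bounded in terms of $\Sigma$. By the third, this subgraph
contains a frame. The frame has at most $3\beta$ arcs, since $K$ has minimum
degree at least three.

A triangulation can be reduced by edge contractions to a triangulation with at
most $13g-4$ vertices \cite{JW}. By Euler's formula the latter has at most $28g$
faces. Dually, $G^*$ contains a subdivision of its dual.
\end{proof}

Fix such a map $K$ and number its faces. For a frame subdividing $K$, let
$F_1,\dots,F_N$ be the closed faces. They are disks, and $N\ge4$. Let $S_l$ be
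the set of vertices of $G$ in $F_l$. Each $G[S_l]$ is connected. Among all
frames subdividing $K$, we choose one that maximizes $\sum_l l\,|S_l|$.

The edges from $S_l$ to $S_m$, if there are any, are those that cross the unique
arc $\gamma_{lm}$ common to $F_l$ and $F_m$. Two consecutive ones lie on a face
of $G$ whose boundary consists of these two edges, a path in $S_l$, and a path
in $S_m$. Joining up the paths in $S_l$ gives a walk $Q_{lm}$, which we call a
\textit{frontier}. It lists the cells of $F_l$ along $\gamma_{lm}$, and it
contains every vertex of $S_l$ with a neighbor in $S_m$.

Let $T$ be the set of ends of all frontiers. It meets every $S_l$, and it has at
most four vertices for each arc. If $G$ is a triangulation, then $T$ lies on the
triangles dual to the vertices of $K$, so $|T|\le84g$.

\begin{lemma}\label{lem:frontier}
Let $l<m$, and suppose $F_l$ and $F_m$ share an arc.
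\begin{enumerate}
\item[(a)] If $u\in S_l$ has a neighbor in $S_m$, then the cell of $u$ meets
$\partial F_l$ outside $\gamma_{lm}$.
\item[(b)] The frontier $Q_{lm}$ is an induced path.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The boundary cycle of the cell contains an edge of $\gamma_{lm}$. If it met
$\partial F_l$ only in $\gamma_{lm}$, it would contain a path through the
interior of $F_l$ joining two vertices of $\gamma_{lm}$. Rerouting the arc along
this path would move at least one vertex from $S_l$ to $S_m$, contrary to
maximality.

(b) Otherwise, choose nonconsecutive terms $q,q'$ of the walk that are equal or
adjacent, as close together as possible. The term after $q$ differs from both.
Draw a curve in $F_l$ from $\gamma_{lm}$ through the cell of $q$ to $q$, along
the edge $qq'$ if $q\ne q'$, and back to $\gamma_{lm}$ through the cell of $q'$.
Its ends are placed at the two chosen occurrences. This curve cuts off a
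nonempty set $U\subseteq S_l\setminus\{q,q'\}$ whose cells meet $\partial F_l$
only in $\gamma_{lm}$. By (a), no vertex of $U$ has a neighbor outside $S_l$. So
$N(U)\subseteq\{q,q'\}$, which contradicts $3$-connectivity.
\end{proof}

Now fix $l$, and put $S=S_l$ and $W=S_1\cup\dots\cup S_{l-1}$. We enlarge
$G[W\cup S]$ to a graph $G^+$ as follows. Go once around $\partial F_l$. For
each arc $\gamma_{lm}$, list three new vertices, then the path $Q_{ml}$ if
$m<l$, and then three more new vertices. Join the first triple to the first
vertex of $Q_{lm}$, and the second triple to its last vertex.

The listed frontiers are paths by Lemma \ref{lem:frontier}(b), and they lie in
different sets $S_m$. So joining consecutive vertices of the list gives a cycle
around $S$. Delete from it one edge $t_2t_3$ within a triple. Call the remaining
path $Q$, and let $t_1\in S$ be the vertex joined to that triple. Declare all
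new vertices to be terminals. Then every new edge joins two terminals.

Let $J$ consist of $Q$, the graph $G[S]$, and the edges between them. It
contains every edge of $G^+$ with an end in $S$. The edges from $S$ to $Q$ leave
$F_l$ in the cyclic order of the list. Hence $J$ is a plane graph whose outer
cycle consists of $Q$ and $t_1$.

\begin{lemma}\label{lem:piece}
The graph $J$ is a subdivision of an internally $3$-connected graph with corners
$t_1,t_2,t_3$.
\end{lemma}

\begin{proof}
Let $X$ be a nonempty connected vertex set of $J$ that avoids the corners and
has at most two neighbors in $J$. We show that $X$ is a path of vertices of
degree two.

Suppose $X$ meets $Q$. Then it has two neighbors on $Q$, and so none in $S$.
Since $S$ is connected and $t_1\notin X$, the set $X$ does not meet $S$. So it
is a subpath of $Q$ with no edges to $S$.

Suppose instead that $X\subseteq S$. Then $X$ contains no terminal, because each
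terminal in $S$ has three new neighbors. Let $Y$ be the set of vertices of $X$
that have a neighbor in some $S_m$ with $m>l$. It is nonempty because $G$ is
$3$-connected.

Take $y\in Y$ and a corresponding $m$. The path $Q_{lm}$ passes through $y$ and
has its ends outside $X$. So $X$ has exactly two neighbors $q$ and $q'$ in $J$,
and they lie on $Q_{lm}$ on opposite sides of $y$. By Lemma
\ref{lem:frontier}(a), there is a curve through $y$, inside its cell, from an
edge of $\gamma_{lm}$ to a point of $\partial F_l\setminus\gamma_{lm}$. We may
take it to meet $G[S]$ only in $y$. It cuts $F_l$ in two and separates the ends
of $Q_{lm}$. Hence $y$ separates $q$ from $q'$ in $G[S]$.

This holds for every $y\in Y$. So a path from $q$ to $q'$ through $X$ contains
all of $Y$, say in the order $q=y_0,y_1,\dots,y_{r+1}=q'$. Moreover, no edge and
no component of $X\setminus Y$ joins two nonconsecutive $y_i$. A component of
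$X\setminus Y$ would thus have at most two neighbors in $G$, which is
impossible. So $X=Y$, and its vertices have degree two in $J$.

Now suppress all vertices of degree two other than the corners. This creates no
loops or parallel edges, because $Q$ has no chords in $J$, and each suppressed
path in $S$ separates its two neighbors in $G[S]$. By what we have shown, every
nonempty set in the resulting graph that avoids the corners has at least three
neighbors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We show by induction on $l$ that $G[S_1\cup\dots\cup S_l]$, with its terminals
from $T$, has expected dimension. Use the notation above, and let $W^+$ be $W$
together with the new vertices. By induction and Lemma \ref{lem:terminals}(a),
$G^+[W^+]$ has expected dimension. (For $l=1$ all its vertices are terminals.)

By Lemma \ref{lem:piece}, we can give $J$ the lengths of Lemma
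\ref{lem:lengths}. Give each other edge of $G^+$ a length larger than the total
length of $J$. Each path of Lemma \ref{lem:lengths} is then the unique path of
least total length between its ends in $G^+$. It has at most one crossing
between $W^+$ and $S$, so it also has the least possible number of crossings.
Thus every edge with an end in $S$ is forced, and $G^+$ has expected dimension
by Theorem \ref{thm:criterion}. Lemma \ref{lem:terminals}(a) lets us remove the
new edges and vertices, which completes the induction.

So $(G,T)$ has expected dimension, and the statements about leaks follow from
Proposition \ref{prop:leaks} and Menger's theorem.

For the lower bound, start with a large planar triangulation. Form connected
sums along vertex-disjoint faces with $g/2$ copies of $K_7$ on the torus if
$\Sigma$ is orientable, and with $g$ copies of $K_6$ on the projective plane if
it is not. Each copy adds a set $S$ with $|N(S)|=3$ and with $(|S|,e(S))$ equal
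to $(4,18)$ or $(3,12)$. By Lemma \ref{lem:count}(b), an identifiable model has
a terminal in each of these sets.
\end{proof}

\section{Examples}\label{sec:examples}

We begin with a case of Theorem \ref{thm:planar} that can be checked by hand.

\begin{ex}\textit{The octahedron}.
Take vertices $t_i$ and $v_i$, with indices modulo $3$, and join all pairs
except the pairs $t_iv_i$. Let $T=\{t_1,t_2,t_3\}$. Give the edges $v_iv_{i+1}$,
$v_{i+1}t_i$, $v_{i-1}t_i$, $t_it_{i+1}$ the lengths $2,3,4,5$, respectively.
Each edge at a terminal is the unique shortest path between its ends, and the
unique shortest path from $v_i$ to $t_i$ passes through $v_{i+1}$. So every edge
is forced, and the $24$ exchange rates and any three leak rates are
identifiable.
\end{ex}

The criterion also applies to graphs with one-way edges.

\begin{ex}\textit{Ears}.
Suppose $G$ arises from $G[W]$ by adding a directed path or cycle that starts
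and ends in $W$, and whose inner vertices form a nonempty set $S$ of
nonterminals. Each new edge is the only edge leaving, or the only edge entering,
some vertex of $S$. So it is forced for any lengths, and expected dimension is
preserved. Starting from one compartment, this recovers the ear decomposition
theorem of \cite{BD} and the result of \cite{MS} on inductively strongly
connected graphs. For instance, the endosomal trafficking model treated by
computation in \cite{MSE} is the cycle $1\to2\to3\to4\to1$ with the ear
$4\to5\to1$.
\end{ex}

Finally, the method is not limited to two dimensions.

\begin{ex}\textit{Layered meshes and grids}.
Suppose a connected pair $(G,T)$ has symmetric lengths $w$ that force every
edge, with $W=\emptyset$. Stack $m\ge2$ copies of $G$, and join corresponding
vertices of consecutive layers. Use as terminals the copy of $T$ in layer $m$
and one vertex of layer $1$. Give the vertical edges length $1$, and give layer
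$h$ the lengths $(1+\varepsilon h)w$ for a small $\varepsilon>0$.

A shortest path projects to a shortest path in each factor, and it makes all its
horizontal steps in the lowest layer it visits. So the terminals in layer $m$
force the horizontal edges, and the terminal in layer $1$ forces the vertical
edges. Thus any number of layers costs one extra terminal.

By Lemma \ref{lem:lengths}, a stack of copies of a $3$-connected planar graph
has expected dimension with four terminals. Starting from a path, the grid
$\{1,\dots,N\}^d$ has expected dimension with $d$ terminals. Both are
identifiable whenever the leaks are linked from the terminals. For the grid this
is optimal when $N>2d$. Indeed, it then has $2dN^{d-1}(N-1)>(2d-1)N^d$ directed
edges, so Lemma \ref{lem:count}(a) requires $|\In|+|\Out|\ge2d$.
\end{ex}

\section{Conclusions}

We have shown that three compartments identify every bidirectional $3$-connected
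planar model with at most three leaks, and that a bounded number does the same
for polyhedral meshes on any fixed surface. For triangulated disks with input
and output at the same boundary compartments, identifiability can be decided
entirely by inspecting the graph. For general directed graphs, a choice of edge
lengths gives a certificate that can be checked without symbolic computation.

Our criterion is only a sufficient condition, and several questions remain. We
do not know which sets of interior compartments identify a planar mesh, or how
the classification changes when some edges are one-way. We also have not
determined the number of parameter values that fit the data, or how many further
compartments are needed to estimate the rates stably from noisy measurements.

\end{document}
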